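\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\title[Kameko's theorem on the cycle map]{A short proof of Kameko's theorem on the cycle map of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $p$ be a prime number. We give a short proof of Kameko's theorem that the mod $p$ cycle map has a non-trivial kernel for the classifying space of a certain group of order $p^{p+3}$. The proof compares Chern classes on a circle and on its subgroup of order $p^2$. It also covers Totaro's example for $p=2$.
\end{abstract}
\maketitle

\section{Introduction}\label{section:1}

The Chow ring $CH^*BK$ of the classifying space of a complex algebraic group $K$ was introduced by Totaro \cite{totaro-1999}. Like the Chow ring of a smooth variety, it is compared with topology by means of a cycle map. We are concerned with the mod $p$ cycle map in codimension two,
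\[
cl:CH^2BK/p\to H^4(BK;\mathbb{Z}/p).
\]
In \cite[Chapter 15]{totaro-2014}, Totaro found, for every prime $p$, a group of order $p^{2p+1}$ for which this map has a non-trivial kernel. Kameko \cite{kameko-2017} lowered the order to $p^{p+3}$ for odd $p$. The two orders agree for $p=2$, so the combined result reads as follows.

\begin{theorem}\label{theorem:1.1}
Let $p$ be any prime. Then $cl:CH^2BH/p\to H^4(BH;\mathbb{Z}/p)$ fails to be injective for some group $H$ of order $p^{p+3}$.
\end{theorem}

As in \cite{kameko-2017}, algebraic geometry enters only through the following general result \cite[Corollary 3.5]{totaro-1999}: for a complex linear algebraic group $K$, the group $CH^2BK$ is generated by Chern classes of representations, and it injects into $H^4(BK;\mathbb{Z})$. Accordingly, for a topological group $K$, we write $CH^2BK$ for the subgroup of $H^4(BK;\mathbb{Z})$ generated by the classes
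\begin{equation}\label{equation:1.1}
c_2(\mu),\qquad c_1(\mu)c_1(\mu'),
\end{equation}
where $\mu,\mu'$ are finite-dimensional complex representations. The map $cl$ is then induced by the mod $p$ reduction $\rho$. If $K$ is a compact Lie group, for instance a finite group, this subgroup is the Chow group associated with the complexification of $K$, and by the Whitney formula it suffices to take $\mu,\mu'$ irreducible.

Let $\xi$ be a generator of the center of $SU(p)$. In Section~\ref{section:2}, we describe Kameko's subgroups $H_1\subset H_2\subset SU(p)$, of orders $p^3$ and $p^{p+1}$. Put
\[
G=(SU(p)\times SU(p))/\langle(\xi,\xi)\rangle,\qquad
H=(H_1\times H_2)/\langle(\xi,\xi)\rangle.
\]
Then $H$ has order $p^{p+3}$, and Theorem~\ref{theorem:1.1} is the case $K=H$ of the next theorem, which for odd $p$ is \cite[Theorem 1.2]{kameko-2017}.

\begin{theorem}\label{theorem:1.2}
For every prime $p$ and every subgroup $K$ with $H\subset K\subset G$, the map $cl:CH^2BK/p\to H^4(BK;\mathbb{Z}/p)$ has a non-trivial kernel.
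\end{theorem}

Our element of the kernel is the same as Kameko's: it is the restriction of a class $x\in CH^2BG$ with $\rho(x)=0$. The difficulty is to show that $x$ does not become divisible by $p$ in $CH^2BH$. In \cite{kameko-2017}, this is done by studying the cohomology of $BPU(p)$ and $B(H_2/\langle\xi\rangle)$, computing spectral sequences for $BG$ and $BH$ in low degrees, and applying Araki's operations and the Milnor operation $Q_1$.

We replace all of these steps by a congruence. The group $G$ contains a circle $S$ whose subgroup $C$ of order $p^2$ lies in $H$. Suppose that $p$ is odd. We show that all of $CH^2BH$ restricts to zero on $C$. If $x$ were divisible by $p$ in $CH^2BH$, a Gysin sequence would then force its restriction to $H^4(BS;\mathbb{Z})=\mathbb{Z}$ to be divisible by $p^3$. But that restriction is $-p^2(p-1)/2$.

Several ingredients come from earlier work. The case $K=G$ is due to Totaro \cite{totaro-2014} and Kameko \cite{kameko-2015}, and our proof that $\rho(x)=0$ is an abridged form of Totaro's argument as presented in \cite[Proposition 3.4]{kameko-2017}. Enlarging the center of a finite group to a circle and applying the Gysin sequence is the method of Leary \cite{leary-1991}, who attributes it to Kropholler and Huebschmann. Divisibility of the second Chern classes of all representations was used to disprove surjectivity of cycle maps by Antieau \cite{antieau-2015} and, by restriction to a circle, by Kameko \cite{kameko-2016}. What we add is Proposition~\ref{proposition:4.1} and its combination with the Gysin sequence.

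Section~\ref{section:2} introduces the groups, and Section~\ref{section:3} the class $x$. In Section~\ref{section:4}, we restrict the Chern classes of $H$ to $C$. In Section~\ref{section:5}, we apply the Gysin sequence and prove Theorem~\ref{theorem:1.2}. The restriction of a class $y$ to the classifying space of a subgroup $A$ is written $y|_A$.

\section{Subgroups of $SU(p)$ and $G$}\label{section:2}

Put $\xi=\exp(2\pi i/p)$ and $\omega=\exp(2\pi i/p^2)$, and identify $\xi$ with the corresponding scalar matrix. Let $\varepsilon=1$ for odd $p$ and $\varepsilon=i$ for $p=2$. With $\Pi$ the permutation matrix of the cycle $(1\,2\,\cdots\,p)$, the matrices
\[
\alpha=\varepsilon\,\mathrm{diag}(1,\xi,\dots,\xi^{p-1}),\qquad
\beta=\varepsilon\,\Pi,\qquad
s(z)=\mathrm{diag}(z^{1-p},z,\dots,z)
\]
lie in $SU(p)$, where $z\in S^1$. Note that $s(\omega)^p=s(\xi)=\xi$. Let $T$ be the diagonal torus of $SU(p)$, and define
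\[
D=\{d\in T\mid d^p\in\langle\xi\rangle\},\qquad
H_1=\langle\alpha,\beta\rangle,\qquad
H_2=\langle D,\beta\rangle.
\]

The commutator of $\alpha$ and $\beta$ is $\xi^{\pm1}$, and $\alpha^p,\beta^p\in\langle\xi\rangle$. Thus $H_1$ has order $p^3$; it is $p_+^{1+2}$ for odd $p$ and the quaternion group for $p=2$. The $p$-th power map of $T$ is surjective with kernel of order $p^{p-1}$, so $D$ has order $p^p$. Since $\beta$ normalizes $D$ and has order $p$ modulo $D$, the order of $H_2$ is $p^{p+1}$. Both $\alpha$ and $s(\omega)$ belong to $D$. In particular $H_1\subset H_2$, and
\begin{equation}\label{equation:2.1}
\text{$\xi$ is a commutator in $H_1$ and in $H_2$.}
\end{equation}

For odd $p$, these are the groups of \cite{kameko-2017}. There $H_2$ is generated by $\beta$ and the conjugates $\sigma_1,\dots,\sigma_p$ of $s(\omega)$ under the powers of $\beta$. The $\sigma_j$ generate $D$, because $\sigma_j^p=\xi$ and the quotients $\sigma_j\sigma_k^{-1}$ generate $\{d\in T\mid d^p=1\}$.

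We write $[g,h]$ for the image of $(g,h)$ in $G$, and we use four subgroups of $G$:
\begin{align*}
S&=\{[1,s(z)]\mid z\in S^1\},&
L&=\{[g,s(z)]\mid g\in H_1,\ z\in S^1\},\\
C&=\{[1,s(z)]\mid z^{p^2}=1\},&
P&=\{[g,s(z)]\mid g\in H_1,\ z^{p^2}=1\}.
\end{align*}
They are related by the inclusions
\[
\begin{array}{ccccc}
C&\subset&P&\subset&H\\
\cap&&\cap&&\cap\\
S&\subset&L&\subset&G.
\end{array}
\]
The circle $S$ is central in $L$, and we have $L=PS$ and $P\cap S=C$. We identify $S$ with $S^1$ by the coordinate $z$, and we let $t$ be the first Chern class of the character $z$ of $S$ or $C$. Then
\[
H^*(BS;\mathbb{Z})=\mathbb{Z}[t],\qquad
H^*(BC;\mathbb{Z})=\mathbb{Z}[t]/(p^2t).
\]

\section{A class in $CH^2BG$}\label{section:3}

In this section, we define $x$ and compute its mod $p$ reduction and its restriction to $S$. The group $G$ has two representations $\lambda,\lambda'$ on the space of complex $p\times p$ matrices, given by
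\[
\lambda[g,h](X)=hXg^{-1},\qquad \lambda'[g,h](X)=gXg^{-1}.
\]
Put $x=c_2(\lambda)-c_2(\lambda')\in CH^2BG$.

\begin{proposition}\label{proposition:3.1}
We have $\rho(x)=0$ and $x|_S=-\frac12p^2(p-1)\,t^2$.
\end{proposition}

\begin{proof}
The homomorphisms $\Gamma(h)=[1,h]$ and $\pi[g,h]=g\langle\xi\rangle$ give a fibration
\[
BSU(p)\stackrel{\Gamma}{\longrightarrow}BG\stackrel{\pi}{\longrightarrow}BPU(p),
\]
with a section induced by $\Delta(g\langle\xi\rangle)=[g,g]$. Since $\lambda\circ\Delta=\lambda'\circ\Delta$, we have $\Delta^*x=0$. The representation $\lambda'\circ\Gamma$ is trivial, while $\lambda\circ\Gamma$ is the sum of $p$ copies of the standard representation $\tau$ of $SU(p)$. As $c_1(\tau)=0$, we get
\[
\Gamma^*x=p\,c_2(\tau).
\]
So $\rho(x)$ vanishes on the fibre. The fibre is $3$-connected, and hence $\rho(x)=\pi^*u$ for some $u\in H^4(BPU(p);\mathbb{Z}/p)$, by the Serre exact sequence. But $u=\Delta^*\pi^*u=\Delta^*\rho(x)=0$, so $\rho(x)=0$.

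The weights of $\tau\circ s$ are $1-p,1,\dots,1$. Therefore
\[
x|_S=p\left(\binom{p-1}{2}-(p-1)^2\right)t^2=-\frac{p^2(p-1)}{2}\,t^2.\qedhere
\]
\end{proof}

\section{The Chern classes of $H$}\label{section:4}

Let $N$ be the largest power of $p$ dividing $p^2(p-1)/2$. That is, $N=p^2$ for odd $p$, and $N=2$ for $p=2$.

\begin{proposition}\label{proposition:4.1}
For every $y\in CH^2BH$, the class $y|_C$ is a multiple of $Nt^2$. In particular, it is zero for odd $p$.
\end{proposition}

\begin{proof}
We check the generators (\ref{equation:1.1}). Let $\mu$ be an irreducible representation of $H$. Its pullback to $H_1\times H_2$ is an external tensor product $\mu_1\otimes\mu_2$ of irreducible representations, say of dimensions $m$ and $n$. Thus $\mu|_C$ is the sum of $m$ copies of the representation $\nu:z\mapsto\mu_2(s(z))$ of $C$. Write
\[
\nu=z^{k_1}\oplus\dots\oplus z^{k_n}.
\]
By Schur's lemma, $\mu_2(\xi)$ is a scalar $\xi^k$, and then $\mu_1(\xi)=\xi^{-k}$ because $[\xi,\xi]=1$. Since $s(\xi)=\xi$, every $k_j$ is congruent to $k$ modulo $p$. By (\ref{equation:2.1}), both $\mu_1(\xi)$ and $\mu_2(\xi)$ have determinant $1$, so
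\begin{equation}\label{equation:4.1}
mk\equiv nk\equiv0\pmod p.
\end{equation}

It follows that $c_1(\nu)=(k_1+\dots+k_n)t$ and $c_1(\mu)|_C=m\,c_1(\nu)$ are multiples of $pt$. As $p^2t^2=0$, the generators $c_1(\mu)c_1(\mu')$ restrict to zero on $C$, and
\[
c_2(\mu)|_C=m\,c_2(\nu)+\binom m2c_1(\nu)^2=m\Bigl(\sum_{j<l}k_jk_l\Bigr)t^2.
\]
If $p$ divides $k$, then $p^2$ divides each $k_jk_l$, and this class is zero. Otherwise $p$ divides both $m$ and $n$, by (\ref{equation:4.1}). The factor $m$ then settles the case $p=2$. For odd $p$, a second factor of $p$ comes from
\[
\sum_{j<l}k_jk_l\equiv\binom n2k^2\equiv0\pmod p.\qedhere
\]
\end{proof}

\section{The mod $p$ cycle map for $K$}\label{section:5}

Restriction from $P$ to $C$ assigns to a class in $CH^2BP$ an integer modulo $p^2$. The following proposition refines this to an integer modulo $p^3$. For odd $p$, the groups $P$ and $L$ are the groups $P(4)$ and $\widetilde P$ whose cohomology rings are determined in \cite{leary-1991}. We need much less, and we prove it directly.

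\begin{proposition}\label{proposition:5.1}
The restriction from $L$ to $P$ has the following properties.
\begin{enumerate}
\item Every class in $CH^2BP$ is the restriction of a class in $H^4(BL;\mathbb{Z})$.
\item If $w\in H^4(BL;\mathbb{Z})$ and $w|_P=0$, then $w|_S$ is a multiple of $p^3t^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) In an irreducible representation of $P$, the central subgroup $C$ acts by the scalars $z^k$ for some integer $k$. Letting $S$ act by the same formula extends the representation to $L=PS$. Hence the generators (\ref{equation:1.1}) of $CH^2BP$ extend to $BL$.

(2) The formula $\psi[g,s(z)]=z^{p^2}$ defines a surjective character $\psi:L\to S^1$ with kernel $P$. So $BP\to BL$ is a principal circle bundle with Euler class $c_1(\psi)$, and we have the exact Gysin sequence
\[
H^2(BL;\mathbb{Z})\xrightarrow{\ \cdot\, c_1(\psi)\ }H^4(BL;\mathbb{Z})\longrightarrow H^4(BP;\mathbb{Z}).
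\]
As for any compact Lie group, $c_1:\mathrm{Hom}(L,S^1)\to H^2(BL;\mathbb{Z})$ is an isomorphism. Therefore $w=c_1(\chi)c_1(\psi)$ for some character $\chi$ of $L$. By (\ref{equation:2.1}), the element $[1,s(\xi)]=[\xi^{-1},1]$ is a commutator in $L$, so it lies in the kernel of $\chi$. Hence $\chi|_S=z^{pb}$ for some integer $b$, and $w|_S=(pbt)(p^2t)=p^3b\,t^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:1.2}]
By Proposition~\ref{proposition:3.1}, the class of $x|_K$ in $CH^2BK/p$ lies in the kernel of $cl$. Suppose that this class is zero. Restricting to $H$, we get $x|_H=py$ for some $y\in CH^2BH$.

By Proposition~\ref{proposition:5.1}(1), there is a class $\tilde y\in H^4(BL;\mathbb{Z})$ with $\tilde y|_P=y|_P$. Write $\tilde y|_S=at^2$ with $a\in\mathbb{Z}$. Then $y|_C=at^2$. Since $N$ divides $p^2$, Proposition~\ref{proposition:4.1} shows that $N$ divides $a$.

The class $p\tilde y-x|_L$ restricts to zero on $P$. By Propositions~\ref{proposition:5.1}(2) and~\ref{proposition:3.1},
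\[
pa+\frac{p^2(p-1)}{2}\equiv0\pmod{p^3}.
\]
Now $pN$ divides both $pa$ and $p^3$, so it divides $p^2(p-1)/2$. This contradicts the definition of $N$. Hence $x|_K$ represents a non-zero element of the kernel of $cl$.
\end{proof}

\end{document}
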